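\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\KA}{K_{\mathrm{Ai}}}
\newcommand{\pii}{2\pi\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[A short proof of the two-time formula]
{A short proof of the two-time formula in geometric last-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Johansson's formula for the limiting two-time distribution in
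geometric last-passage percolation. It rests on an exact formula on $\ell^2(\mathbb{Z})$ that has the same
shape as its limit, so that the asymptotic analysis reduces to a single one-dimensional integral.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Johansson \cite{Jo19} found the scaling limit of the joint law of two last-passage times separated in the
time direction, as a contour integral of a Fredholm determinant. The purpose of this paper is to prove his
theorem by a shorter and more elementary route.

Fix $0<q<1$. Give the sites $(i,j)$, $i,j\ge 1$, independent weights with
$\mathbb{P}[w(i,j)=k]=(1-q)q^k$, $k\ge 0$, and let $G(m,n)$ be the largest total weight of an up/right path
from $(1,1)$ to $(m,n)$. Equivalently, $G(m,0)=G(0,n)=0$ and
\begin{equation}\label{growth}
G(m,n)=\max\big(G(m-1,n),G(m,n-1)\big)+w(m,n).
\end{equation}
The values of $G$ on an antidiagonal form the interface of the discrete polynuclear growth model at time
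$m+n-1$. At one time its fluctuations are governed by the Tracy--Widom law, \cite{Jo00}, and by the Airy
process, \cite{Jo03}. Two different times are described by
\begin{equation}\label{paA}
P(a,A)=\mathbb{P}[G(m,n)<a,\,G(M,N)<A],\qquad 1\le m<M,\quad 1\le n<N.
\end{equation}

A two-time formula for Brownian directed percolation was proved in \cite{Jo17}, and the limit of
(\ref{paA}) in \cite{Jo19}. The proof in \cite{Jo19} starts from the determinantal transition function of
the columns of $G$, \cite{Wa}, \cite{DW}, \cite{Jo10}. Repeated summation by parts, an orthogonalization and
a series of contour deformations lead to a kernel made of double and quadruple integrals. These are
estimated on contours that move with the arguments of the kernel. Johansson and Rahman extended this method
to several times, \cite{JR21}, and to inhomogeneous weights, \cite{JR22}. Rahman \cite{Ra} simplified the
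multi-time limit by a new conjugation, taking the finite formula of \cite{JR21} as input. A second
approach, through the periodic TASEP, is due to Baik and Liu \cite{BL} and Liu \cite{Liu}, see also
\cite{LL}. It gives formulas of a different shape.

Our proof starts from (\ref{growth}) and uses no earlier result on the model. A martingale argument shows
that a certain determinant, evaluated on a column of $G$, evolves in the mean by multiplication with a fixed
function. The two events in (\ref{paA}) are detected by checking which columns of this determinant are
polynomials in $1/z$ and which are regular at $z=0$. The result is then recognized as a Fredholm determinant
on $\ell^2(\mathbb{Z})$, whose kernel is the limiting one with the Airy functions replaced by the Laurent
coefficients of one rational function. Only these coefficients have to be estimated. We keep from
\cite{Jo19} the use of the columns of $G$ and the counting variable $u$.

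Section \ref{secresults} states the limit theorem and the exact formula. Section \ref{secproofmain} deduces
both from four lemmas, which are proved in Sections \ref{seclemmas} and \ref{secasymptotics}. Section
\ref{secrelation} compares the steps with earlier work.

\bigskip
\noindent
{\bf Notation.} We write $1(\cdot)$ for an indicator, $[x]$ for the integer part, and $\gamma_r$ for the
circle $|z|=r$, traversed counterclockwise. A function also stands for multiplication by that function. On
$\mathbb{R}$ and on $\mathbb{Z}$ we put $\chi_+(x)=1(x\ge 0)$ and $\chi_-(x)=1(x<0)$. For a kernel $K$ on
$\mathbb{R}$,
\begin{equation}\label{series}
\det(I+K)=\sum_{k=0}^\infty\frac 1{k!}\int_{\mathbb{R}^k}\det\big(K(x_i,x_j)\big)_{1\le i,j\le k}\,d^kx,
\end{equation}
and similarly on $\mathbb{Z}$ with sums. No term changes if $K$ is transposed or multiplied by
$e^{c(x-y)}$. The Airy kernel is $\KA(x,y)=\int_0^\infty\Ai(x+s)\Ai(y+s)\,ds$.

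\section{Results}\label{secresults}

Put $\kappa=\sqrt q$ and
\begin{equation}\label{constants}
c_1=\kappa^{-1/3}(1+\kappa)^{2/3},\qquad c_2=\frac{2\kappa}{1-\kappa},\qquad
c_3=\frac{\kappa^{1/3}(1+\kappa)^{1/3}}{1-\kappa}.
\end{equation}
Fix $0<t_1<t_2$ and real numbers $\xi_1,\xi_2,\eta_1,\eta_2$. As $T\to\infty$, the parameters in
(\ref{paA}) are any integers within $O(1)$ of
\begin{equation}\label{scaling}
\begin{aligned}
m&=t_1T+c_1\eta_1(t_1T)^{2/3},& n&=t_1T-c_1\eta_1(t_1T)^{2/3},& a&=c_2t_1T+c_3\xi_1(t_1T)^{1/3},\\
M&=t_2T+c_1\eta_2(t_2T)^{2/3},& N&=t_2T-c_1\eta_2(t_2T)^{2/3},& A&=c_2t_2T+c_3\xi_2(t_2T)^{1/3}.
\end{aligned}
\end{equation}
Let $\Delta t=t_2-t_1$, $\alpha=(t_1/\Delta t)^{1/3}$ and
\[
\Delta\eta=\eta_2(t_2/\Delta t)^{2/3}-\alpha^2\eta_1,\qquad
\Delta\xi=\xi_2(t_2/\Delta t)^{1/3}-\alpha\xi_1 .
\]
The increments $\Delta m=M-m$, $\Delta n=N-n$, $\Delta a=A-a$ then obey the first line of (\ref{scaling})
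with $(t_1,\xi_1,\eta_1)$ replaced by $(\Delta t,\Delta\xi,\Delta\eta)$.

Choose $\delta>\max(\eta_1,\alpha\Delta\eta)$, abbreviate $\rho_1=\xi_1+\eta_1^2$ and
$\rho_2=\Delta\xi+\Delta\eta^2$, and let
\begin{equation}\label{S2S3}
\begin{aligned}
S_2(x,y)&=\alpha e^{(\delta-\alpha\Delta\eta)(y-x)}\KA(\rho_2+\alpha x,\rho_2+\alpha y),\\
S_3(x,y)&=e^{(\delta-\eta_1)(y-x)}\KA(\rho_1-x,\rho_1-y).
\end{aligned}
\end{equation}
The other two kernels of \cite[Section 2]{Jo19} are compositions of these,
\[
S_1(x,y)=-\int_0^\infty S_3(x,s)S_2(s,y)\,ds,\qquad T_1(x,y)=\int_{-\infty}^0S_3(x,s)S_2(s,y)\,ds.
\]
For $u\neq 0$ set
\[
R_u=(S_1+\chi_+S_2-S_3\chi_-)+u^{-1}(-T_1-\chi_+S_2+S_3\chi_-),\qquad
K(u)=\begin{pmatrix}R_u&R_u\\ uR_u&uR_u\end{pmatrix}.
\]
The matrix acts on $X=L^2(\mathbb{R}_-)\oplus L^2(\mathbb{R}_+)$. It is of trace class, and its determinant
is given by (\ref{series}), see Lemma \ref{LemTrace}.

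\begin{theorem}[Johansson \cite{Jo19}]\label{ThMain}
Under the scaling (\ref{scaling}), and for every $r>1$,
\[
\lim_{T\to\infty}P(a,A)=\frac 1{\pii}\int_{\gamma_r}\det(I+K(u))_X\,\frac{du}{u-1}.
\]
\end{theorem}

It is convenient to identify $X$ with $L^2(\mathbb{R})$. Write $\chi_u=\chi_-+u\chi_+$, and for any two
kernels $E,F$ on $\mathbb{R}$ or on $\mathbb{Z}$ define
\begin{equation}\label{KEF}
K_u[E,F]=u^{-1}\chi_u\big((u-1)(\chi_+F-E\chi_-)-E\chi_uF\big).
\end{equation}
Then $K(u)=\chi_uR_u=K_u[S_3,S_2]$.

The same expression gives $P(a,A)$ before the limit. For integers $\mu,\nu,b$ let
\begin{equation}\label{Hdef}
H_{\mu,\nu,b}(\zeta)=\zeta^{-b}\left(\frac{1-\kappa/\zeta}{1-\kappa}\right)^{\nu}
\left(\frac{1-\kappa}{1-\kappa\zeta}\right)^{\mu}=\sum_{k\in\mathbb{Z}}h_{\mu,\nu,b}(k)\zeta^k,
\qquad \kappa<|\zeta|<1/\kappa.
\end{equation}
Put
\[
h_1=h_{m,n,a-1},\quad \tilde h_1=h_{n,m,a-1},\quad
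h_2=h_{\Delta m,\Delta n,\Delta a},\quad \tilde h_2=h_{\Delta n,\Delta m,\Delta a},
\]
and define two kernels on $\mathbb{Z}$ by
\begin{equation}\label{EF}
E(j,k)=\sum_{l\ge 0}\tilde h_1(l-j)h_1(l-k),\qquad F(j,k)=\sum_{l<0}h_2(j-l)\tilde h_2(k-l).
\end{equation}

\begin{theorem}\label{ThExact}
For all integers $1\le m<M$, $1\le n<N$, $1\le a\le A$, and every $r>1$,
\[
P(a,A)=\frac 1{\pii}\int_{\gamma_r}\det(I+K_u[E,F])_{\ell^2(\mathbb{Z})}\,\frac{du}{u-1}.
\]
\end{theorem}

\section{Proof of the main theorem}\label{secproofmain}

Let $\bG(k)=(G(k,1),\dots,G(k,N))$, so that $\bG(0)=\mathbf{0}$. Below, $\bx$ always denotes an integer
vector with $0\le x_1\le\dots\le x_N$. Introduce the rational functions
\[
W(z)=\frac{1-q}{1-qz},\qquad \beta(z)=1-\frac 1z,\qquad e_{i,s}(z)=z^{s-1}\beta(z)^{-i},
\]
regarded as elements of $L^2(\gamma_{1/2})$. For a bounded linear map
$B:L^2(\gamma_{1/2})\to\mathbb{C}^N$ we consider the $N\times N$ determinant
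\[
D_B(\bx)=\det\big(Be_{1,x_1},\dots,Be_{N,x_N}\big).
\]
It is a bounded function of $\bx$, since for each $i$ the norms of $e_{i,s}$, $s\ge 0$, are bounded. The
first lemma contains all the probability theory that we need.

\begin{lemma}\label{LemStep}
For every $B$ and every $k\ge 0$,
\[
\mathbb{E}\big[D_B(\bG(k+1))\,\big|\,\bG(0),\dots,\bG(k)\big]=D_{BW}(\bG(k)).
\]
\end{lemma}

Let $\cQ_0$ be the projection in $L^2(\gamma_{1/2})$ onto the negative powers of $z$, and put
$\cU=I+(u-1)\cQ_0$. On the rational functions that occur below, $\cQ_0$ takes the principal part at $0$.
For $f$ analytic near $z=1$, let $Jf\in\mathbb{C}^N$ list its Taylor coefficients of
$(z-1)^{N-1},\dots,(z-1)^0$, in this order. Since $\cQ_0f$ is analytic in $|z|>1/2$, the map $J\cQ_0$ is
well defined and bounded. By triangularity,
\begin{equation}\label{triangular}
\det(Jf_1,\dots,Jf_N)=1\quad\text{if}\quad f_i(z)=(z-1)^{N-i}(1+O(z-1)),\quad 1\le i\le N.
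\end{equation}
The second lemma expresses the two events in (\ref{paA}) through the determinants $D_B$.

\begin{lemma}\label{LemEvents}
{\rm (a)} If $B=J\cQ_0\beta^Nz^{1-A}$, then $D_B(\bx)=1(x_N<A)$.

{\rm (b)} For every $B$ and every $r>1$,
\[
1(x_n<a)\,D_{B\beta^nz^{1-a}}(\bx)=\frac 1{\pii}\int_{\gamma_r}D_{B\cU\beta^nz^{1-a}}(\bx)\,
\frac{du}{u^n(u-1)}.
\]
\end{lemma}

Set
\[
\phi_1=W^m\beta^nz^{1-a},\qquad \phi_2=W^{\Delta m}\beta^{\Delta n}z^{-\Delta a},\qquad B_2=J\cQ_0\phi_2 .
\]
Lemma \ref{LemEvents}(a), followed by $\Delta m$ applications of Lemma \ref{LemStep}, gives
\[
\mathbb{P}\big[G(M,N)<A\,\big|\,\bG(m)\big]=D_{B_2\beta^nz^{1-a}}(\bG(m)).
\]
Multiply by $1(G(m,n)<a)$, apply Lemma \ref{LemEvents}(b) and take the expectation. Then $m$ further
applications of Lemma \ref{LemStep} give
\begin{equation}\label{finite}
P(a,A)=\frac 1{\pii}\int_{\gamma_r}D_{B_2\cU\phi_1}(\mathbf{0})\,\frac{du}{u^n(u-1)}.
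\end{equation}
Theorem \ref{ThExact} follows from (\ref{finite}) and the next lemma.

\begin{lemma}\label{LemFredholm}
If $1\le a\le A$ and $u\ne 0$, then
$\det(I+K_u[E,F])_{\ell^2(\mathbb{Z})}=u^{-n}D_{B_2\cU\phi_1}(\mathbf{0})$.
\end{lemma}

Under (\ref{scaling}) the hypotheses of Theorem \ref{ThExact} hold for large $T$. Theorem \ref{ThMain} is
therefore a consequence of dominated convergence and our last lemma.

\begin{lemma}\label{LemLimit}
Under the scaling (\ref{scaling}), $\det(I+K_u[E,F])_{\ell^2(\mathbb{Z})}$ is bounded uniformly in
$u\in\gamma_r$ and large $T$, and it converges to $\det(I+K(u))_X$ for each $u\in\gamma_r$.
\end{lemma}

\section{Proofs of the lemmas}\label{seclemmas}

\begin{proof}[Proof of Lemma \ref{LemStep}]
Condition on $\bG(0),\dots,\bG(k)$, and write $\bG(k)=\bx$, $\bG(k+1)=(y_1,\dots,y_N)$ and $y_0=0$. By
(\ref{growth}), $y_i=\max(y_{i-1},x_i)+w(k+1,i)$. Put $v_i(s)=Be_{i,s}$ and $f_i(s)=BWe_{i,s}$. The
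identities $W=(1-q)+qzW$ and $1=z-z\beta$ give
\begin{align}
f_i(s)&=(1-q)v_i(s)+qf_i(s+1),\label{rel1}\\
f_i(s)&=f_i(s+1)-f_{i-1}(s+1).\label{rel2}
\end{align}
We write determinants as exterior products of their columns, and define
\[
\Phi_i(s)=f_i(\max(s,x_i))\wedge\dots\wedge f_N(\max(s,x_N)),\qquad \Phi_{N+1}=1.
\]
We claim that
\begin{equation}\label{push}
f_i(s+1)\wedge\Phi_{i+1}(s)=f_i(s+1)\wedge\Phi_{i+1}(s+1).
\end{equation}
The two sides differ only in the factors $j>i$ with $x_j\le s$, and these indices are consecutive, say
$j=i+1,\dots,l$. Going through them from left to right, we may replace $f_j(s)$ by $f_j(s+1)$. Indeed, by
(\ref{rel2}) the difference is $f_{j-1}(s+1)$, which is the preceding factor. This proves (\ref{push}).

For $s\ge x_i$, (\ref{rel1}) and (\ref{push}) give
\[
\Phi_i(s)=(1-q)\,v_i(s)\wedge\Phi_{i+1}(s)+q\,\Phi_i(s+1).
\]
As $\Phi_i$ is bounded, iteration shows that $\Phi_i(s)=\mathbb{E}[v_i(s+w)\wedge\Phi_{i+1}(s+w)]$, where
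$w$ is a geometric weight. Take $s=\max(y_{i-1},x_i)$, for which $\Phi_i(s)=\Phi_i(y_{i-1})$. We obtain
\[
\Phi_i(y_{i-1})=\mathbb{E}\big[v_i(y_i)\wedge\Phi_{i+1}(y_i)\,\big|\,y_1,\dots,y_{i-1}\big].
\]
Thus $v_1(y_1)\wedge\dots\wedge v_i(y_i)\wedge\Phi_{i+1}(y_i)$, $0\le i\le N$, is a martingale. It starts at
$D_{BW}(\bx)$ and ends at $D_B(\bG(k+1))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemEvents}]
(a) Column $i$ is $J\cQ_0(z^{x_i-A}\beta^{N-i})$. If $x_N\ge A$, the last column is zero. If $x_N<A$, every
$z^{x_i-A}\beta^{N-i}$ is a polynomial in $1/z$ without constant term. It is then fixed by $\cQ_0$, and
(\ref{triangular}) applies.

(b) Column $i$ of the determinant in the integrand is $B\cU(z^{x_i-a}\beta^{n-i})$, an affine function of
$u$. Suppose that $x_n<a$. For $i\le n$ the function $z^{x_i-a}\beta^{n-i}$ is a polynomial in $1/z$ without
constant term, so $\cU$ multiplies it by $u$. The determinant is $u^n$ times a polynomial in $u$, and the
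integral is its value at $u=1$, where $\cU=I$. Suppose that $x_n\ge a$. For $i\ge n$ the function
$z^{x_i-a}\beta^{n-i}$ is analytic in $|z|<1$, so $\cU$ fixes it. The determinant has degree at most $n-1$
in $u$, and letting $r\to\infty$ shows that the integral is zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemFredholm}]
We now work in $L^2(\gamma_{1/\kappa})$. Let $\cP$ be the projection onto the Hardy space $H^2$, spanned by
$z^k$, $k\ge 0$, and let $\cQ=I-\cP$. For a rational function without poles on the circle, $\cQ$ takes the
sum of the principal parts in the disc $|z|<1/\kappa$. In this disc $\phi_1$ and $\phi_2$ have zeros and
poles only at $0$ and $1$. Define
\[
\cE=\phi_1\cQ\phi_1^{-1},\qquad \cF=\phi_2^{-1}\cP\phi_2,\qquad
\cL=u(\cP+\cF\cQ)(I-\cE)+(I-\cF)(\cQ+\cP\cE).
\]
Multiplying out, we find $\cL=(I+\cK)(u\cP+\cQ)$, where
\begin{equation}\label{cK}
\cK=\big((u-1)(\cF\cQ-\cP\cE)-\cF(u\cQ+\cP)\cE\big)(u^{-1}\cP+\cQ).
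\end{equation}

\emph{The matrix of $\cK$.} Put $\zeta=\kappa z$ and use the orthonormal basis $\zeta^{-j-1}$,
$j\in\mathbb{Z}$. We represent operators by their transposed matrices, which reverses the order of products.
Then $\cQ$ and $\cP$ become $\chi_+$ and $\chi_-$. Up to constant factors, which cancel in $\cE$ and $\cF$,
we have $\phi_1=H_{m,n,a-1}(\zeta)$ and $\phi_2=H_{\Delta m,\Delta n,\Delta a}(\zeta)$. Since
$1/H_{\mu,\nu,b}(\zeta)=H_{\nu,\mu,b}(1/\zeta)$, the operators $\phi_p$ and $\phi_p^{-1}$, $p=1,2$, have
the entries $h_p(j-k)$ and $\tilde h_p(k-j)$. So $\cE$ and $\cF$ become $E$ and $F$, and $\cK$ becomes
$K_u[E,F]$. The Hankel operator $\cP\phi\cQ$ has finite rank when $\phi$ is rational. Hence so do $\cF\cQ$,
$\cP\cE$ and $\cK$, and the determinant in the lemma equals $\det(I+\cK)$.

\emph{Reduction to dimension $N$.} Consider the closed subspaces
\[
\cH_0=(z-1)^nH^2\ \subset\ H^2\ \subset\ \cH_1=(z-1)^{-\Delta n}H^2 .
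\]
Since $1\le a\le A$, the functions $\phi_1^{-1}$ and $\phi_2^{-1}$ are regular at $0$. Their poles at $1$
have orders $n$ and $\Delta n$. Therefore $\cE$ vanishes on $\cH_0$, and the range of $\cF$ lies in $\cH_1$.
By (\ref{cK}), $\cK$ also vanishes on $\cH_0$ and has its range in $\cH_1$. Thus $\cK$ is block triangular
with respect to $\cH_0\subset\cH_1\subset L^2$, and $\det(I+\cK)$ can be computed on the quotient
$\cH_1/\cH_0$, of dimension $N$. There $\cP$ acts as a projection of rank $n$, so
\begin{equation}\label{quotient}
\det(I+\cK)=u^{-n}\det(\cL)_{\cH_1/\cH_0}.
\end{equation}

The map $f\mapsto J(\phi_2f)$ identifies $\cH_1/\cH_0$ with $\mathbb{C}^N$. For $1\le i\le N$ let
$g_i=\phi_1e_{i,0}$, whose pole at $1$ has order at most $\Delta n$. Let $f_i\in\cH_1$ be the Laurent
expansion of $g_i$ at $1$, truncated so that $f_i-g_i=O((z-1)^n)$. Then $J(\phi_2f_i)=J(\phi_2g_i)$, and by
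(\ref{triangular}) these $N$ vectors have determinant $1$. In view of (\ref{quotient}), it remains to show
that
\begin{equation}\label{goal}
J(\phi_2\cL f_i)=J\cQ_0\phi_2\cU g_i,\qquad 1\le i\le N.
\end{equation}

\emph{Proof of (\ref{goal}).} Write $f=f_i$ and $g=g_i$. The function $e_{i,0}=z^{i-1}(z-1)^{-i}$ lies in
the range of $\cQ$, and $\phi_1^{-1}f-e_{i,0}=\phi_1^{-1}(f-g)$ is regular at both $0$ and $1$. Hence
$\cQ\phi_1^{-1}f=e_{i,0}$, that is, $\cE f=g$. The only possible pole of $f-g$ in the disc is at $0$, so
$\cQ(f-g)=-\cQ_0g$. It follows that
\[
(\cP+\cF\cQ)(I-\cE)f=f-g+(I-\cF)\cQ_0g,\qquad (\cQ+\cP\cE)f=g-\cQ_0g .
\]
Thus $\cL f=u(f-g)+(I-\cF)\cU g$, and
\[
\phi_2\cL f=u\phi_2(f-g)+\cQ\phi_2\cU g .
\]
The first term on the right is $O((z-1)^N)$, so $J$ annihilates it. In the second, $\phi_2\cU g$ has no pole
at $1$, so $\cQ$ can be replaced by $\cQ_0$. This is (\ref{goal}).
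\end{proof}

The following lemma is needed only to read the determinant in Theorem \ref{ThMain} as that of an operator.

\begin{lemma}\label{LemTrace}
The operator $K(u)$ is of trace class, and its determinant equals the series (\ref{series}).
\end{lemma}

\begin{proof}
Both statements hold for a kernel that is a finite sum of compositions of two Hilbert--Schmidt kernels, see
\cite[Chapter 3]{Si}. (Write the sum as a single composition over a direct sum, and compute the traces of
its exterior powers.) Let $\omega(x)=\KA(x,x)^{1/2}$ be the norm of $\Ai(x+\cdot)$ in $L^2(\mathbb{R}_+)$.
It decays faster than any exponential at $+\infty$ and grows at most polynomially at $-\infty$. So
$e^{cx}\omega(x)$ is in $L^2(\mathbb{R}_+)$ for all real $c$, and in $L^2(\mathbb{R})$ for $c>0$. Since
$\delta-\eta_1>0$ and $\delta-\alpha\Delta\eta>0$, the integral that defines $\KA$ therefore factors
$S_3\chi_-$ and $\chi_+S_2$ into two Hilbert--Schmidt kernels. Moreover
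$|\KA(x,y)|\le\omega(x)\omega(y)$, so $S_3(x,s)e^{-cs}$ and $e^{cs}S_2(s,y)$ are in $L^2(\mathbb{R}^2)$ for
large $c$. This factors $S_3\chi_uS_2$.
\end{proof}

\section{Asymptotic analysis}\label{secasymptotics}

Lemma \ref{LemLimit} will follow from one statement about the coefficients in (\ref{Hdef}).

\begin{lemma}\label{LemAiry}
Fix $\xi,\eta\in\mathbb{R}$, let $L\to\infty$ and put $\sigma=c_3L^{1/3}$. Let $h=h_{\mu,\nu,b}$, where
\[
\mu=L+c_1\eta L^{2/3}+O(1),\qquad \nu=L-c_1\eta L^{2/3}+O(1),\qquad b=c_2L+\xi\sigma+O(1).
\]
For every sufficiently large $d$ there is a constant $C$ such that, for all large $L$,
\begin{equation}\label{hbound}
|\sigma h(k)|\le Ce^{-dk/\sigma}\quad\text{for all }k\in\mathbb{Z}.
\end{equation}
If $k/\sigma\to x$, then
\begin{equation}\label{hlimit}
\sigma h(k)\to e^{\eta(\xi+x)+2\eta^3/3}\Ai(\xi+\eta^2+x).
\end{equation}
\end{lemma}

\begin{proof}
Write $H=H_{\mu,\nu,b}$ and $w=d+\mathrm{i}t$. Cauchy's formula on the circle $|\zeta|=e^{d/\sigma}$ reads
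\begin{equation}\label{cauchy}
\sigma h(k)=\frac 1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}H(e^{w/\sigma})e^{-kw/\sigma}\,dt.
\end{equation}
Let $\ell(\theta)=\log(1-\kappa)-\log(1-\kappa e^\theta)$, so that
$\log H(e^\theta)=\mu\ell(\theta)-\nu\ell(-\theta)-b\theta$. By (\ref{constants}),
\[
\ell(0)=0,\qquad \ell'(0)=c_2/2,\qquad \ell''(0)=c_3^2/c_1,\qquad \ell'''(0)=c_3^3 .
\]
Taylor's formula gives, for each fixed $w$,
\begin{equation}\label{taylor}
H(e^{w/\sigma})\to e^{w^3/3+\eta w^2-\xi w}.
\end{equation}

To bound the integrand, put $v=4\sin^2(t/2\sigma)\le 4$ and $p_\pm=\ell''(\pm d/\sigma)$, where
$\ell''(\theta)=\kappa e^\theta(1-\kappa e^\theta)^{-2}$. Then $p_+>p_->0$ and
$|1-\kappa e^{\pm w/\sigma}|^2=(1-\kappa e^{\pm d/\sigma})^2(1+p_\pm v)$. Using
$1-1/y\le\log y\le y-1$, we get
\begin{align*}
2\log\left|\frac{H(e^{w/\sigma})}{H(e^{d/\sigma})}\right|
&=-\nu\log\frac{1+p_+v}{1+p_-v}+(\nu-\mu)\log(1+p_+v)\\
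&\le -v\left(\frac{\nu(p_+-p_-)}{1+4p_+}-|\mu-\nu|\,p_+\right).
\end{align*}
The last bracket, divided by $\sigma^2$, tends to $2d/(1+4\ell''(0))-2|\eta|$. If
$d\ge(1+4\ell''(0))(1+|\eta|)$, the bracket therefore exceeds $\sigma^2$ for large $L$. Also
$\sigma^2v\ge 4t^2/\pi^2$ for $|t|\le\pi\sigma$, and $H(e^{d/\sigma})$ is bounded by (\ref{taylor}). Hence
\[
|H(e^{w/\sigma})|\le Ce^{-2t^2/\pi^2},\qquad |t|\le\pi\sigma .
\]
Inserted in (\ref{cauchy}), this proves (\ref{hbound}). By dominated convergence it also shows that
$\sigma h(k)$ tends to $\frac 1{2\pi}\int_{\mathbb{R}}e^{w^3/3+\eta w^2-(\xi+x)w}\,dt$. Since $d+\eta>0$,
the substitution $w\to w-\eta$ turns this into the Airy integral, and (\ref{hlimit}) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemLimit}]
Let $\sigma=c_3(t_1T)^{1/3}$, and define kernels on $\mathbb{R}$ by
\begin{align*}
E_T(x,y)&=\sigma E([\sigma x],[\sigma y])
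=\int_0^\infty\sigma\tilde h_1([\sigma s]-[\sigma x])\;\sigma h_1([\sigma s]-[\sigma y])\,ds,\\
F_T(x,y)&=\sigma F([\sigma x],[\sigma y])
=\int_{-\infty}^0\sigma h_2([\sigma x]-[\sigma s])\;\sigma\tilde h_2([\sigma y]-[\sigma s])\,ds.
\end{align*}
Then $K_u[E_T,F_T](x,y)=\sigma K_u[E,F]([\sigma x],[\sigma y])$, so these two kernels have the same
Fredholm series.

Lemma \ref{LemAiry} applies to $h_1$ and $\tilde h_1$ with $(L,\xi,\eta)=(t_1T,\xi_1,\pm\eta_1)$. It applies
to $h_2$ and $\tilde h_2$ with $(L,\xi,\eta)=(\Delta t\,T,\Delta\xi,\pm\Delta\eta)$, and the scale in the
lemma is then $\sigma/\alpha$. In particular all four sequences satisfy (\ref{hbound}) with the present
$\sigma$, for every large $d$. By (\ref{hlimit}), dominated convergence and (\ref{S2S3}),
\begin{equation}\label{EFlimit}
\begin{aligned}
E_T(x,y)&\to e^{\eta_1(x-y)}\KA(\rho_1-x,\rho_1-y)=e^{\delta(x-y)}S_3(x,y),\\
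F_T(x,y)&\to\alpha e^{\alpha\Delta\eta(x-y)}\KA(\rho_2+\alpha x,\rho_2+\alpha y)=e^{\delta(x-y)}S_2(x,y).
\end{aligned}
\end{equation}
Fix a large $\lambda$. For $d,d'\in\{\lambda-1,\lambda+1\}$, (\ref{hbound}) gives
$|E_T(x,y)|\le Ce^{dx+d'y}$ and $|F_T(x,y)|\le Ce^{-dx-d'y}$. Taking the best of the four choices, we get
\[
|E_T(x,y)|\le Ce^{\lambda(x+y)-|x|-|y|},\qquad |F_T(x,y)|\le Ce^{-\lambda(x+y)-|x|-|y|}.
\]
Now look at the three terms in (\ref{KEF}). We have $\lambda(x+y)\le\lambda(x-y)$ for $y<0$, which handles
$E_T\chi_-$, and $-\lambda(x+y)\le\lambda(x-y)$ for $x\ge 0$, which handles $\chi_+F_T$. In $E_T\chi_uF_T$
the factors $e^{\pm\lambda s}$ of the integration variable cancel and leave $e^{-2|s|}$. Consequently
\[
|K_u[E_T,F_T](x,y)|\le Ce^{\lambda(x-y)-|x|-|y|},
\]
uniformly in $u\in\gamma_r$ and large $T$. By (\ref{EFlimit}) and dominated convergence,
$K_u[E_T,F_T](x,y)$ tends to $e^{\delta(x-y)}K(u)(x,y)$.

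The factors $e^{\lambda(x-y)}$ and $e^{\delta(x-y)}$ cancel in the determinants in (\ref{series}). By
Hadamard's inequality the $k$-th determinant is at most $C^kk^{k/2}e^{-2(|x_1|+\dots+|x_k|)}$ in absolute
value. This bound can be integrated and, after division by $k!$, summed over $k$. It gives both the uniform
bound and the convergence.
\end{proof}

\section{Relation to the earlier proofs}\label{secrelation}

Lemma \ref{LemStep} is not new in content. It is a dual form of the transition determinant of \cite{Jo10}
and \cite{DW}, and it says that $\det(e_{i,x_i}(z_j))$ is an eigenfunction of the chain $\bG$. These are the
Bethe functions of the TASEP, \cite{Sch}, which are Grothendieck polynomials up to normalization and a change
of variables, \cite{MS}. For the connection with last-passage percolation see \cite{Ye} and \cite{IMS}. The
martingale proof lets us avoid the transition function altogether.

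Formula (\ref{finite}) is the counterpart of the $N\times N$ formulas in \cite{Jo19} and \cite{JR22}, and
the integral over $u$ is Johansson's device. Lemma \ref{LemEvents} replaces the summations by parts and the
Cauchy--Binet identity used there.

Lemma \ref{LemFredholm} replaces the orthogonalization and the contour deformations. It is a two-time
analogue of the identity of Geronimo and Case \cite{GC} and Borodin and Okounkov \cite{BO}. If $F$ is
replaced by $0$, the integral in Theorem \ref{ThExact} becomes $\det(I-\chi_-E\chi_-)$, which is their
determinant for the law of $G(m,n)$. Proving such identities with Hardy projections goes back to Basor and
Widom \cite{BW}. Other recent identities of this kind are in \cite{LT} and \cite{Pe}. The limiting kernels
were written as products of Airy operators and half-line projections in \cite{JR21}. As far as we know,
Theorem \ref{ThExact}, which has this structure before the limit, has not appeared earlier.

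Lemma \ref{LemAiry} is a saddle point estimate of the kind familiar from the one-time problem, \cite{Jo00},
\cite{Jo03}, and the concluding use of Hadamard's inequality is as in \cite{Jo19}. No contour has to depend
on $x$ or $y$, because exponential bounds with two fixed rates already control every term in (\ref{KEF}).

\end{document}
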